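\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\FO}{$\mathrm{FO}[<]$}
\newcommand{\FOd}{$\mathrm{FO}^2[<]$}
\newcommand{\BS}{$\mathcal{B}\Sigma_1[<]$}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eq}[1]{\mathrel{#1}}

\title[Algebraic characterizations of transductions]{Algebraic characterizations of rational transductions:\\ complexity and limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A class of finite congruences determines a class of rational languages and, through finite transducers, a class of rational transductions. Filiot, Gauwin and Lhote proved that membership is decidable for the second whenever it is decidable for the first.

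We show that the two problems have the same complexity, for every congruence class: the problem for transducers can be solved in polynomial space with queries to the problem for automata of polynomial size. Hence it is \pspace-complete for every proper variety defined by finitely many $\omega$-identities. This covers definability in \FOd, in \BS, and in \FO, where it answers a question of these authors. We also determine the varieties for which testing the canonical bimachine is enough. Finally, we show that the decidability theorem does not extend to regular transductions. Already with two passes over the input, a transduction can have infinitely many minimal congruences, and definability is undecidable for a variety with polynomial-time membership.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{table}[ht]
\small
\begin{tabular}{@{}l|l|l@{}}
Class & Known from \cite{FGL19} & This paper \\ \toprule
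\multicolumn{3}{@{}l}{\textit{Rational transductions, given by transducers}}\\ \midrule
any class $\C$ & decidable if $\C$ is & same complexity as for languages \\
\FO & in \textsc{ExpSpace} & \pspace-complete \\
\FOd, \BS & decidable & \pspace-complete \\ \midrule
\multicolumn{3}{@{}l}{\textit{Rational transductions, given by bimachines}}\\ \midrule
\FOd & decidable & in \textsc{PTime} \\ \midrule
\multicolumn{3}{@{}l}{\textit{Regular transductions}}\\ \midrule
decidable classes & left open & undecidable for some variety \\ \bottomrule
\end{tabular}
\medskip
\caption{Definability problems for transductions.}\label{table}
\end{table}

\subsection*{Algebraic characterizations of rational languages}
Many questions about rational languages have the same form: one fixes a class $\C$ of congruences and asks whether the syntactic congruence of a language belongs to it. The aperiodic congruences correspond in this way to first-order logic \FO{} \cite{Sch65,MP71}. The variety $\mathbf{DA}$ corresponds to the two-variable fragment \FOd{} \cite{TW98}, and the variety $\mathbf J$ to the Boolean closure \BS{} of the existential fragment \cite{Sim75}. For a language given by a nondeterministic automaton, these three tests are \pspace-complete.

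\subsection*{Rational and regular transductions}
A transduction is a partial function from words to words. It is \emph{$\C$-rational} if it is computed by a one-way transducer whose transition congruence is in $\C$. Here there is no single congruence to test, because a transduction can trade information about the prefix against information about the suffix.

Building on the canonical bimachine of Reutenauer and Sch\"utzenberger \cite{RS91}, Filiot, Gauwin and Lhote \cite{FGL19} showed that there are only finitely many minimal trade-offs. Their main theorem follows: $\C$-rationality is decidable for every decidable class $\C$. Their procedure searches through the quotients of canonical automata, and comes with no complexity bound. For the aperiodic class they prove \pspace-completeness when the input is a bimachine. A bimachine can be exponentially larger than an equivalent transducer, and they ask whether the bound also holds for transducers.

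They further ask whether their results, and in particular the description by minimal congruences, can be lifted to \emph{regular} transductions. These are the transductions computed by deterministic two-way transducers, or equivalently by MSO-transducers \cite{EH01}.

\subsection*{Contributions}
Table~\ref{table} lists our results. The main one is Theorem~\ref{thm:main}. It gives a single polynomial-space algorithm that decides $\C$-rationality, for any class $\C$, by asking whether certain automata of polynomial size recognize $\C$-languages. No hypothesis is made on the class. Since the problem for languages is a special case of the problem for transductions, the two lie in the same standard complexity classes from \pspace{} upwards.

The proof rests on a new characterization. We define \emph{conflicts}, which are quadruples of words, and show that a congruence suffices to compute a transduction exactly when it recognizes the domain and contains no conflict. Fixing three words of the quadruple gives a language. We prove that every minimal congruence is generated by such languages together with the domain, and that each of them has a small automaton. The search through quotients thus disappears.

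It is shown in \cite{FGL19} that all minimal bimachines of an aperiodic transduction are aperiodic. We prove that the varieties with this property are exactly those closed under unambiguous product (Theorem~\ref{thm:upol}). It follows that \FOd-definability of bimachines is decidable in polynomial time.

For regular transductions, both general theorems of \cite{FGL19} fail. The set of minimal congruences can be infinite (Theorem~\ref{thm:infinite}), and there is a decidable variety for which definability is undecidable (Theorem~\ref{thm:undec}). The counterexamples are concatenations of just two rational transductions.

\subsection*{Comparison with previous papers}
The construction of earliest outputs in Proposition~\ref{prop:criterion} is that of \cite{Cho03,RS91,FGL19}, and the equation defining conflicts is a rank-one form of the Hankel property of \cite{RS91}. The two steps of Proposition~\ref{prop:generated} follow the left and right minimizations of \cite{FGL19}. Lemma~\ref{lem:delays} is the classical twinning argument \cite{Cho77,BCPS03}. Comparing elements of a free group through matrices modulo an integer goes back to Lipton and Zalcstein \cite{LZ77}.

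The variety of Section~\ref{sec:regular} is modelled on the decidable varieties of solvable groups with undecidable extension problem constructed by Auinger and Steinberg \cite{AS03}. What is new there is the encoding of a separation problem into the definability of a transduction. This encoding exploits the freedom to choose which input position produces an output letter. When these origins are prescribed, Boja\'nczyk \cite{Boj14} has shown that regular transductions do have a canonical description.

\section{Rational languages and rational transductions}\label{sec:prelim}

\subsection{Congruence classes}
All congruences are two-sided congruences of finite index on a free monoid $\Sigma^*$. The class of $w$ is written $[w]$. A congruence \emph{recognizes} the unions of its classes. The \emph{syntactic congruence} of a rational language is the coarsest one that recognizes it.

As in \cite{FGL19}, a \emph{congruence class} $\C$ gives, for each alphabet, a set of congruences closed under intersection and under taking coarser congruences. A \emph{$\C$-language} is a language recognized by a congruence of $\C$. A \emph{variety} is a class of finite monoids closed under submonoids, quotients and finite products. We identify it with the class of congruences whose quotient it contains.

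Automata are nondeterministic unless stated otherwise. The \emph{language problem} for $\C$ asks whether a given automaton recognizes a $\C$-language.

\subsection{Transducers}
A \emph{transduction} is a partial function $f:\Sigma^*\to\Gamma^*$. We assume $|\Gamma|\geq 2$. A \emph{transducer} is an automaton over $\Sigma$ whose transitions, initial states and final states carry output words. These words are written out in full and count towards its size. All our transducers are \emph{functional}: the accepting runs on a word all have the same output. The transductions they compute are the \emph{rational} ones.

The \emph{transition congruence} of a transducer identifies two words when they connect the same pairs of states. A transduction is \emph{$\C$-rational} if some transducer computing it has its transition congruence in $\C$. The \emph{$\C$-rationality problem} asks whether a given transducer computes a $\C$-rational transduction.

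\subsection{Bimachines and congruences}
A \emph{bimachine} consists of a deterministic automaton reading from the left and one reading from the right, both recognizing the domain. Its output at a position depends on the letter there and on the states reached on the two sides. It also has an initial and a final output.

We mostly use bimachines in which both automata compute the class of a word. We say that a congruence $\theta$ \emph{realizes} $f$ if it recognizes $\dom(f)$ and there are functions $\iota,\omega,\tau$ with values in $\Gamma^*$ such that, for every $w=\sigma_1\cdots\sigma_m$ in $\dom(f)$,
\[
f(w)=\iota([w])\ \prod_{j=1}^m\omega\bigl([\sigma_1\cdots\sigma_{j-1}],\sigma_j,[\sigma_{j+1}\cdots\sigma_m]\bigr)\ \tau([w]).
\]
Every finer congruence then realizes $f$ as well.

A \emph{$\C$-bimachine} is one whose two automata have their transition congruences in $\C$. The intersection of these two congruences realizes its transduction. We can therefore state the equivalence between $\C$-transducers and $\C$-bimachines as follows.

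\begin{thm}[{\cite[Corollary 4.4]{FGL19}}]\label{thm:fgl}
A transduction is $\C$-rational if and only if it is realized by a congruence of $\C$.
\end{thm}

\section{Algebraic characterization by conflicts}\label{sec:conflicts}

We fix a rational transduction $f$. We first describe the congruences realizing $f$ by the absence of conflicts. We then show that conflicts are determined by a congruence whose classes have descriptions of polynomial size. Finally we characterize $\C$-rationality in terms of finitely many languages.

\subsection{Conflicts}
We view $\Gamma^*$ as a submonoid of the free group $F$ over $\Gamma$. The length of an element of $F$ is that of its reduced form. The letter $u$ always denotes a prefix of the input, and $v$ a suffix. Define partial functions with values in $F$ by
\[
\delta_{v,v'}(u)=f(uv)^{-1}f(uv'),\qquad \delta^{u,u'}(v)=f(uv)\,f(u'v)^{-1}.
\]
Two suffixes $v,v'$ are \emph{close} if $\delta_{v,v'}$ has finite image. Two prefixes $u,u'$ are \emph{close} if $\delta^{u,u'}$ has finite image.

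A quadruple $(u,u';v,v')$ is \emph{defined} if $uv,uv',u'v,u'v'$ all belong to $\dom(f)$. In that case the following two equalities are equivalent:
\begin{equation}\label{eq:exchange}
\delta_{v,v'}(u)=\delta_{v,v'}(u'),\qquad \delta^{u,u'}(v)=\delta^{u,u'}(v').
\end{equation}
A \emph{conflict} is a defined quadruple such that $u,u'$ are not close, or $v,v'$ are not close, or \eqref{eq:exchange} fails. A congruence $\theta$ \emph{contains} this conflict if $u\eq\theta u'$ and $v\eq\theta v'$.

\begin{lem}\label{lem:subst}
Suppose that $u_1$ and $u_2$ are equivalent for the syntactic congruence of $\dom(f)$, and that $(u_1,u_2;v,v')$ is not a conflict. Then, for every $u'$, the quadruple $(u_1,u';v,v')$ is a conflict if and only if $(u_2,u';v,v')$ is. The symmetric statement holds for suffixes.
\end{lem}

\begin{proof}
One of the two quadruples is defined if and only if the other is, so assume that both are. Then $(u_1,u_2;v,v')$ is defined too. Hence $u_1,u_2$ are close and $\delta_{v,v'}(u_1)=\delta_{v,v'}(u_2)$. By this equality, \eqref{eq:exchange} holds for both quadruples or for neither.

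The functions $\delta^{u_1,u'}$ and $\delta^{u_2,u'}$ have the same domain, on which the first is the pointwise product of $\delta^{u_1,u_2}$ and the second. So $u_1,u'$ are close if and only if $u_2,u'$ are.
\end{proof}

\begin{prop}\label{prop:criterion}
A congruence $\theta$ realizes $f$ if and only if it recognizes $\dom(f)$ and contains no conflict.
\end{prop}

\begin{proof}
If $\theta$ realizes $f$, we can write $f(uv)=\alpha(u,[v])\,\beta([u],v)$ for suitable functions $\alpha,\beta$. For $v\eq\theta v'$, the value $\delta_{v,v'}(u)=\beta([u],v)^{-1}\beta([u],v')$ depends only on $[u]$. So $v,v'$ are close, and \eqref{eq:exchange} holds when $u\eq\theta u'$. Symmetrically, equivalent prefixes are close.

For the converse, let $B$ be a class with $uB\subseteq\dom(f)$. Let $\widehat f_B(u)$ be the longest common prefix of the words of $f(uB)$, and for $v\in B$ put $r(u,v)=\widehat f_B(u)^{-1}f(uv)$.

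We claim that $r(u,v)=r(u',v)$ when $u\eq\theta u'$. By \eqref{eq:exchange}, the element $f(uv)f(u'v)^{-1}$ is the same for all $v\in B$. Its reduced form is $xy^{-1}$ for some $x,y\in\Gamma^*$. Thus $f(uv)=xz_v$ and $f(u'v)=yz_v$ for some words $z_v$. If $z$ is the longest common prefix of all the $z_v$, then $r(u,v)=z^{-1}z_v=r(u',v)$.

For $w\in\dom(f)$, put $\iota([w])=\widehat f_{[w]}(\epsilon)$ and $\tau([w])=r(w,\epsilon)$. For $u\sigma v\in\dom(f)$, put
\[
\omega([u],\sigma,[v])=\widehat f_{[\sigma v]}(u)^{-1}\,\widehat f_{[v]}(u\sigma).
\]
This is the longest common prefix of the words $r(u,\sigma v')$ with $v'\in[v]$. By the claim, $\omega$ and $\tau$ are well defined. Along a word $w$ of the domain, the product of these outputs telescopes to $f(w)$.
\end{proof}

\begin{exa}\label{exa:two}
Over $\{a,b\}$, let $f(w)=c$ if $w$ begins with $a$ and ends with $b$, and $f(w)=\epsilon$ otherwise. The congruence that records the first letter of a word, if there is one, realizes $f$. So does the congruence that records the last letter. A congruence coarser than both identifies $a$, $ab$ and $b$, and therefore contains the conflict $(a,b;a,b)$.

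Thus a transduction can be $\C_1$-rational and $\C_2$-rational without being $(\C_1\cap\C_2)$-rational. In particular, there is no language $L$ such that, for all $\C$, this $f$ is $\C$-rational exactly when $L$ is a $\C$-language.
\end{exa}

\subsection{A congruence that determines the conflicts}
Let $\T$ be a transducer computing $f$, in which every state lies on an accepting run. Let $n$ be its number of states, let $k\geq1$ bound the lengths of its output words, and put $\ell=2kn^2$.

By functionality, all runs on a word $u$ from a state $p$ to a state $q$ have the same output $o(p,u,q)$. Likewise, all runs on $u$ from an initial state to $q$ have the same output $\lambda_q(u)$, initial output included. All runs on $v$ from $q$ to a final state have the same output $\rho_q(v)$, final output included. These words are undefined if there is no such run. When both are defined, $f(uv)=\lambda_q(u)\rho_q(v)$.

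The \emph{left delays} of a pair of states $(q,q')$ are the elements $\lambda_q(u)^{-1}\lambda_{q'}(u)$. The pair is \emph{left-bounded} if it has finitely many left delays. The \emph{right delays} $\rho_q(v)\rho_{q'}(v)^{-1}$ and the \emph{right-bounded} pairs are defined symmetrically.

\begin{lem}\label{lem:delays}
The following statements hold, as do their mirror images.
\begin{enumerate}
\item Two suffixes $v,v'$ are close if and only if every pair $(q,q')$ for which $\rho_q(v)$ and $\rho_{q'}(v')$ are defined is left-bounded.
\item Consider two runs on the same word, from initial states to a left-bounded pair. After each prefix, their left delay has length at most $\ell$. Removing a factor on which both runs loop does not change their final delay.
\item Whether a pair is left-bounded is decidable in polynomial space.
\end{enumerate}
\end{lem}

\begin{proof}
The values of $\delta_{v,v'}$ are the elements $\rho_q(v)^{-1}d\,\rho_{q'}(v')$, where $(q,q')$ is as in (1) and $d$ is one of its left delays. This proves (1).

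Suppose that a word leads from $(p,p')$ to $(q,q')$ with outputs $o,o'$. The map $d\mapsto o^{-1}do'$ sends the left delays of $(p,p')$ injectively to those of $(q,q')$. So all pairs visited by the runs in (2) are left-bounded. For a loop on such a pair, the map permutes a finite set. Hence, for each delay $d$, there is $m\geq 1$ with $o^{-m}d\,o'^m=d$, that is, $o'^m=(d^{-1}od)^m$. Roots are unique in a free group, so $o^{-1}do'=d$. Loops can therefore be removed, and each delay is obtained on a word of length less than $n^2$. On such a word both outputs have length at most $kn^2$. This proves (2).

By (2), a pair fails to be left-bounded exactly when some two runs leading to it have a delay longer than $\ell$ at some point. One can guess these runs, storing the delay until it first becomes too long. Savitch's theorem gives (3).
\end{proof}

We now replace the outputs by short fingerprints. The matrices
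$A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$
freely generate a free group. Sending the $j$th letter of $\Gamma$ to $A^jBA^{-j}$ therefore embeds $F$ in $\mathrm{SL}_2(\mathbb Z)$. Elements of length at most $4\ell$ get entries with $O(\ell\log|\Gamma|)$ bits. Reducing modulo a large enough integer $N$, again with $O(\ell\log|\Gamma|)$ bits, gives a morphism
\[
\gamma:F\to \mathrm{SL}_2(\mathbb Z/N\mathbb Z)
\]
whose kernel has no nontrivial element of length at most $4\ell$.

Let $\mu(u)$ be the $n\times n$ table whose entry $(p,q)$ is $\gamma(o(p,u,q))$, or $\bot$ if there is no run on $u$ from $p$ to $q$. An entry of $\mu(uv)$ is obtained from $\mu(u)$ and $\mu(v)$ by choosing any available intermediate state. So equality of tables is a congruence $\theta_\T$. Tables have polynomial size and can be multiplied in polynomial time. The index of $\theta_\T$ is at most $(N^4+1)^{n^2}=2^{O(kn^4\log|\Gamma|)}$.

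\begin{prop}\label{prop:finite}
Whether $(u,u';v,v')$ is a conflict depends only on the tables of the four words, and can be decided from these tables in polynomial space.
\end{prop}

\begin{proof}
The entries different from $\bot$ tell whether the quadruple is defined. By Lemma~\ref{lem:delays}, they also tell whether $u,u'$ and $v,v'$ are close. Assume that all three conditions hold. Let $q,q',r,r'$ be states reached between prefix and suffix in accepting runs on $uv$, $uv'$, $u'v$, $u'v'$ respectively. They can be chosen from the tables. Equation \eqref{eq:exchange} now reads
\begin{equation}\label{eq:four}
\lambda_q(u)^{-1}\lambda_{q'}(u)=
\bigl(\rho_q(v)\rho_r(v)^{-1}\bigr)\,
\bigl(\lambda_r(u')^{-1}\lambda_{r'}(u')\bigr)\,
\bigl(\rho_{r'}(v')\rho_{q'}(v')^{-1}\bigr).
\end{equation}
The pairs $(q,q')$ and $(r,r')$ are left-bounded because $v,v'$ are close. The pairs $(q,r)$ and $(r',q')$ are right-bounded because $u,u'$ are close. So each of the four delays in \eqref{eq:four} has length at most $\ell$. The equation thus holds if and only if it holds after applying $\gamma$, and this can be read off the tables.
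\end{proof}

\subsection{Characterization of $\C$-rationality}
A \emph{conflict language} is a language of one of the forms
\[
\{u\mid (u,u';v,v')\text{ is a conflict}\},\qquad \{v\mid (u,u';v,v')\text{ is a conflict}\},
\]
where the three other words are fixed. By Proposition~\ref{prop:finite}, all conflict languages are recognized by $\theta_\T$, so there are finitely many. The next proposition shows that, together with the domain, they account for everything that a congruence needs to know.

\begin{prop}\label{prop:generated}
Let $\theta$ realize $f$. Let $\theta^\circ$ be the intersection of the syntactic congruences of $\dom(f)$ and of the conflict languages recognized by $\theta$. Then $\theta^\circ$ is coarser than $\theta$ and realizes $f$.
\end{prop}

\begin{proof}
The first assertion is clear. By Proposition~\ref{prop:criterion}, $\theta$ contains no conflict, and we must show the same for $\theta^\circ$.

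Let $v\eq\theta v'$, let $u'$ be any word, and let $P=\{u\mid(u,u';v,v')\text{ is a conflict}\}$. Since $\theta$ contains no conflict, Lemma~\ref{lem:subst} shows that $\theta$ recognizes $P$. Hence so does $\theta^\circ$. Moreover $u'\notin P$. We conclude:
\begin{equation}\label{eq:step}
\text{there is no conflict $(u,u';v,v')$ with $u\eq{\theta^\circ}u'$ and $v\eq\theta v'$.}
\end{equation}

Now let $u\eq{\theta^\circ}u'$, let $v'$ be any word, and let $S=\{v\mid(u,u';v,v')\text{ is a conflict}\}$. By \eqref{eq:step} and the suffix version of Lemma~\ref{lem:subst}, $\theta$ recognizes $S$. Hence so does $\theta^\circ$. By \eqref{eq:step} again, $v'\notin S$. So no word $v$ with $v\eq{\theta^\circ}v'$ lies in $S$.
\end{proof}

Let $\theta_{f,\C}$ be the intersection of the syntactic congruences of $\dom(f)$ and of those conflict languages that are $\C$-languages. It is coarser than $\theta_\T$.

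\begin{thm}\label{thm:char}
Let $\C$ be a congruence class. Then $f$ is $\C$-rational if and only if $\dom(f)$ is a $\C$-language and $\theta_{f,\C}$ contains no conflict. In that case $\theta_{f,\C}$ belongs to $\C$ and realizes $f$.
\end{thm}

\begin{proof}
If the two conditions hold, then $\theta_{f,\C}$ is a finite intersection of congruences of $\C$, and it realizes $f$ by Proposition~\ref{prop:criterion}. So $f$ is $\C$-rational by Theorem~\ref{thm:fgl}.

Conversely, let $\theta\in\C$ realize $f$. Every language recognized by $\theta$, including $\dom(f)$, is a $\C$-language. So $\theta_{f,\C}$ is finer than $\theta^\circ$, which contains no conflict by Propositions~\ref{prop:generated} and~\ref{prop:criterion}.
\end{proof}

\section{The complexity of $\C$-rationality}\label{sec:complexity}

To apply Theorem~\ref{thm:char}, we must ask whether conflict languages are $\C$-languages. Describing them through $\theta_\T$ would give queries of exponential size. We first show that they have automata of polynomial size, and then give the algorithm and its consequences.

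\subsection{Small automata for conflict languages}
A left-bounded pair may have exponentially many delays, so a small automaton cannot keep track of the delay. It can, however, check that the delay is \emph{different} from a given element.

\begin{lem}\label{lem:neq}
Given a left-bounded pair $(q,q')$ and $g\in F$, one can construct in polynomial time an automaton for the set of words $u$ such that $\lambda_q(u)^{-1}\lambda_{q'}(u)$ is defined and different from $g$.
\end{lem}

\begin{proof}
The automaton guesses two runs from initial states to $q$ and $q'$. Let $s,s'$ be their outputs. If the reduced form of $g$ is not $x^{-1}y$ with $x,y\in\Gamma^*$, there is nothing more to check. Otherwise $s^{-1}s'=g$ holds if and only if $s=zx$ and $s'=zy$ for some word $z$. This fails exactly when one of the following holds:
\begin{enumerate}
\item[(a)] $|s|-|s'|\neq|x|-|y|$;
\item[(b)] $s$ does not end with $x$, or $s'$ does not end with $y$;
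\item[(c)] $s$ and $s'$ have different letters at some position, and this position is followed by at least $|x|$ letters in $s$.
\end{enumerate}

By Lemma~\ref{lem:delays}, the lengths of the two outputs never differ by more than $\ell$. The automaton stores their difference, which settles (a). For (b), it feeds the outputs to the deterministic automata for $\Gamma^*x$ and $\Gamma^*y$, which have $|x|+1$ and $|y|+1$ states.

For (c), it guesses the position at the moment when the first of the two runs produces it. It stores the letter produced, and counts down the at most $\ell+k$ letters that the other run needs in order to reach that position. It also counts, up to $|x|$, the later letters of $s$. In each case the number of states is polynomial.
\end{proof}

\begin{prop}\label{prop:nfa}
Every conflict language is recognized by an automaton of size polynomial in that of $\T$. This automaton can be computed in polynomial space from the tables of the three fixed words.
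\end{prop}

\begin{proof}
By symmetry, consider $P=\{u\mid(u,u';v,v')\text{ is a conflict}\}$. If $u'v$ or $u'v'$ is outside $\dom(f)$, then $P$ is empty. Otherwise let $D=\{u\mid uv,uv'\in\dom(f)\}$, which has an automaton with $n^2$ states. If $v,v'$ are not close, then $P=D$. Assume that they are close.

Let $U$ be the set of prefixes that are not close to $u'$. By Lemma~\ref{lem:delays}, $u\in U$ if and only if $u$ reaches a state $q$ such that $(q,r)$ is not right-bounded for some state $r$ reached by $u'$. So $U$ has an automaton with $n$ states.

Fix states $r,r'$ reached after $u'$ in accepting runs on $u'v$ and $u'v'$. Consider the pairs $(q,q')$ such that $\rho_q(v)$ and $\rho_{q'}(v')$ are defined, and such that $(q,r)$ and $(r',q')$ are right-bounded. These pairs are left-bounded, since $v,v'$ are close. For each of them, let $g_{q,q'}$ be the right-hand side of \eqref{eq:four}. Its three factors have length at most $\ell$, and the tables give their images under $\gamma$. As $\gamma$ is injective on elements of length at most $\ell$, exhaustive search recovers $g_{q,q'}$ in polynomial space. Let $E_{q,q'}$ be the language that Lemma~\ref{lem:neq} associates with $(q,q')$ and $g_{q,q'}$. We claim that
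\[
P=(D\cap U)\ \cup\ \bigcup_{(q,q')}E_{q,q'}.
\]

Both sides are contained in $D$ and contain $D\cap U$. A word $u\in D\setminus U$ reaches at least one of the pairs considered. For each such pair that it reaches, $u\in P$ holds if and only if \eqref{eq:four} fails, that is, if and only if $u\in E_{q,q'}$. This proves the claim.
\end{proof}

\subsection{Decision}

\begin{thm}\label{thm:main}
There is a polynomial-space oracle algorithm which, for every congruence class $\C$, decides $\C$-rationality when its oracle is the language problem for $\C$.
\begin{enumerate}
\item Its queries are automata of polynomial size over the input alphabet.
\item It is monotone: turning negative answers of the oracle into positive ones never turns acceptance into rejection.
\item When it accepts, the transduction is realized by a congruence of $\C$ of index $2^{O(kn^4\log|\Gamma|)}$.
\end{enumerate}
\end{thm}

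\begin{proof}
The algorithm checks the conditions of Theorem~\ref{thm:char}. It first submits the underlying automaton of $\T$, and rejects if $\dom(f)$ is not a $\C$-language.

Let $M=\mu(\Sigma^*)$. Membership of a table in $M$ is decidable in polynomial space, by guessing a word letter by letter and applying Savitch's theorem. So we can enumerate tuples of elements of $M$ of any fixed length.

A conflict language $L$ is named by a side (prefix or suffix) and three elements of $M$. From this name we can decide whether an element of $M$ lies in $\mu(L)$, by Proposition~\ref{prop:finite}. We can also learn whether $L$ is a $\C$-language, by submitting the automaton of Proposition~\ref{prop:nfa}.

Two elements $m,m'\in M$ are identified by $\theta_{f,\C}$ if and only if
\[
xmy\in\mu(L)\iff xm'y\in\mu(L)
\]
for all $x,y\in M$, and for all $L$ among $\dom(f)$ and the conflict languages accepted by the oracle. This is decided in polynomial space by enumerating $x$, $y$ and the names. Finally, the algorithm enumerates the quadruples of elements of $M$, and accepts if none of them is a conflict contained in $\theta_{f,\C}$.

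Additional positive answers make the congruence finer, which gives (2). Item (3) holds because $\theta_{f,\C}$ is coarser than $\theta_\T$.
\end{proof}

An exponential bound in (3) is unavoidable, since the congruence must recognize the domain.

\begin{cor}\label{cor:same}
Let $\C$ be a congruence class, and let $\mathcal X$ be one of \pspace, \textsc{ExpTime}, \textsc{NExpTime}, \textsc{coNExpTime}, \textsc{ExpSpace}, or one of their multiply exponential analogues. Then $\C$-rationality is in $\mathcal X$ if and only if the language problem for $\C$ is. If the language problem is $\mathcal X$-complete, so is $\C$-rationality.
\end{cor}

\begin{proof}
An automaton with empty outputs computes a $\C$-rational transduction if and only if it recognizes a $\C$-language. So the language problem reduces to $\C$-rationality.

Conversely, the algorithm of Theorem~\ref{thm:main} runs in polynomial space and exponential time, and its queries have polynomial size. This settles the deterministic classes. For a nondeterministic time class, guess a set of queries together with accepting computations for them, and answer all other queries negatively. This is correct by monotonicity. The complementary classes are treated dually.
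\end{proof}

\subsection{\pspace-complete classes}
An \emph{$\omega$-identity} is an equality between terms built from variables and $1$ by product and by the operation $x\mapsto x^\omega$. In a finite monoid, $x^\omega$ denotes the idempotent power of $x$. A variety is \emph{proper} if it omits some finite monoid.

\begin{cor}\label{cor:pspace}
Let $\V$ be a proper variety defined by finitely many $\omega$-identities. Then $\V$-rationality is \pspace-complete. In particular, it is \pspace-complete to decide whether a transducer computes a transduction definable in \FO, in \FOd, or in \BS.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:same}, it suffices to recall why the language problem is \pspace-complete. The syntactic monoid is a quotient of the transition monoid, whose elements are Boolean matrices. In polynomial space one can enumerate these matrices, evaluate $\omega$-terms on them, and test whether two of them behave alike in all contexts. So the identities can be checked.

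Hardness follows from a standard reduction from universality \cite{HR78}. Fix a rational language $K\subseteq\Sigma^*$ that is not a $\V$-language, with $|\Sigma|\geq2$, and a new letter $\$$. Given an automaton for $L\subseteq\Sigma^*$, let $L'$ consist of $L\$\Sigma^*$, of $\Sigma^*\$K$, and of all words that do not contain exactly one $\$$. If $L$ is universal, so is $L'$, which is then a $\V$-language. If some word $x$ is not in $L$, then $K=\{w\in\Sigma^*\mid x\$w\in L'\}$, so $L'$ is not a $\V$-language.

By \cite[Section 6]{FGL19}, on nonempty words the three logics define the $\V$-rational transductions for $\V$ the aperiodic variety, $\mathbf{DA}$ and $\mathbf J$ respectively. Each of these is defined by finitely many $\omega$-identities. Each also recognizes $\{\epsilon\}$, so we may remove $\epsilon$ from $L'$.
\end{proof}

Corollary~\ref{cor:same} does not need identities. For instance, the language problem is \pspace-complete for first-order logic with modular predicates, and for first-order logic with modular quantifiers \cite{KRSZ21}. Hence so is $\C$-rationality for the two corresponding congruence classes.

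\section{Varieties closed under unambiguous product}\label{sec:upol}

For the aperiodic class, any minimal bimachine can be used as a test \cite[Section 5]{FGL19}. In this section we find all varieties for which this is so. For them, the problem for bimachines reduces in polynomial time to the problem for deterministic automata.

\subsection{Minimal bimachines}
A bimachine is \emph{minimal} if no equivalent bimachine has coarser automata on both sides, at least one of them strictly coarser. Write $v\leftharpoonup v'$ if the suffixes $v,v'$ are close and $uv\in\dom(f)\Leftrightarrow uv'\in\dom(f)$ for all $u$. Write $u\sim_L u'$ if $\delta_{v,v'}(u)=\delta_{v,v'}(u')$ whenever $v\leftharpoonup v'$, where two undefined values count as equal. Define $\rightharpoonup$ on prefixes and $\sim_R$ on suffixes symmetrically.

The \emph{canonical bimachine} of \cite{RS91,FGL19} has the classes of $\sim_L$ as left states and those of $\leftharpoonup$ as right states. (In \cite{FGL19}, $\sim_L$ is defined through longest common prefixes. The computation in Proposition~\ref{prop:criterion}, with $B$ a class of $\leftharpoonup$, shows that the definitions agree.) We use three facts from \cite[Section 3 and Lemma 4.7]{FGL19}:
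\begin{itemize}
\item the canonical bimachine is minimal;
\item the left and right automata of any minimal bimachine are quotients of the automata given by $\sim_L$ and $\sim_R$;
\item from a bimachine, an equivalent minimal one can be computed in polynomial time.
\end{itemize}

\subsection{Characterization}
For a letter $\sigma$, the product $K\sigma L$ is \emph{unambiguous} if each of its words has a single factorization $u\sigma v$ with $u\in K$ and $v\in L$. We need the following consequence of a theorem of Pin, Straubing and Th\'erien \cite{PST88}. Suppose that the $\V$-languages are closed under unambiguous product, and let $\theta'$ be finer than some $\theta\in\V$. If $eye\eq{\theta'}e$ for all words $e,y$ such that $e\eq{\theta'}ee$ and $y\eq\theta e$, then $\theta'\in\V$.

\begin{thm}\label{thm:upol}
For a variety $\V$, the following are equivalent.
\begin{enumerate}
\item The $\V$-languages are closed under unambiguous product.
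\item All minimal bimachines of $\V$-rational transductions are $\V$-bimachines.
\item The canonical bimachine of every $\V$-rational transduction is a $\V$-bimachine.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\theta\in\V$ realize $f$. Let $\theta'$ be the coarsest congruence finer than $\theta$, $\sim_L$ and $\sim_R$. It has finite index, because $\theta_\T$ is finer than $\sim_L$ and $\sim_R$ by Proposition~\ref{prop:finite}. The transition congruences of a minimal bimachine are coarser than $\theta'$, so it suffices to prove that $\theta'\in\V$.

Let $e\eq{\theta'}ee$ and $y\eq\theta e$. Since $\theta$ realizes $f$, some transducer for $f$ is in state $([u],[v])$ after the prefix $u$ of an accepted input $uv$. Take words $x,z$ and $v\leftharpoonup v'$. Consider its accepting runs on $xe\cdot eye\cdot ezv$ and $xe\cdot eye\cdot ezv'$, if they exist. Both loop on the factor $eye$. By Lemma~\ref{lem:delays}, applied to this transducer,
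\[
\delta_{v,v'}(xe\cdot eye\cdot ez)=\delta_{v,v'}(xe\cdot ez).
\]
If the runs do not exist, both sides are undefined. So $xeeyeez\sim_L xeez$ for all $x,z$, and the same holds for $\sim_R$ by symmetry. Thus $eeyee\eq{\theta'}ee$, which gives $eye\eq{\theta'}e$.

$(2)\Rightarrow(3)$ holds because the canonical bimachine is minimal.

$(3)\Rightarrow(1)$. Let $K,L\subseteq\Sigma^*$ be nonempty $\V$-languages such that $K\sigma L$ is unambiguous. If $\V$ contained only groups, then for $u\in K$, $v\in L$ and a suitable $m\geq 1$, the word $u\sigma^{m+1}v$ would have two factorizations. So $\V$ contains a monoid that is not a group, and hence the multiplicative monoid $\{0,1\}$. It follows that $K$ and $L$ remain $\V$-languages over $\Sigma\cup\{\$\}$, for a new letter $\$$.

Over this alphabet, let $f(w)=c$ if $w\in K\sigma L$, and $f(w)=\epsilon$ otherwise. By unambiguity, $f$ is computed by writing $c$ at each $\sigma$ that has its prefix in $K$ and its suffix in $L$. So $f$ is $\V$-rational. It is total and has finite image, so all suffixes are related by $\leftharpoonup$. Hence $u\sim_L u'$ if and only if $|f(uv)|-|f(u'v)|$ does not depend on $v$. Taking $v=\$$ shows that this difference is then $0$. The left automaton of the canonical bimachine therefore has the transitions of the minimal automaton of $K\sigma L$. By (3), $K\sigma L$ is a $\V$-language.
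\end{proof}

\begin{cor}
It is decidable in polynomial time whether a bimachine computes an \FOd-definable transduction.
\end{cor}

\begin{proof}
The $\mathbf{DA}$-languages are closed under unambiguous product \cite{PST88}. So it suffices to minimize the bimachine and to test its two automata. The transition congruence of an accessible deterministic automaton is in $\mathbf{DA}$ if and only if, for each state, the words reaching that state form a $\mathbf{DA}$-language. This can be tested in polynomial time \cite{HK21}. The same test applies to the right automaton, as $\mathbf{DA}$ is closed under reversal.
\end{proof}

\section{Regular transductions}\label{sec:regular}

We now allow the output to be produced in any order. We show that the definability of a transduction can then express that two languages are \emph{separated} by a congruence. Separation does not reduce to membership, and this yields our two negative results.

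\subsection{Transductions defined by a congruence}
Let $\theta$ be a congruence, and put a marker at each end of the input word $w$. The \emph{type} of a position consists of its letter and of the classes of the factors of $w$ on its two sides. The type of two positions $x<y$ consists of their letters and of the classes of the factors of $w$ before, between and after them.

A \emph{$\theta$-transducer} has a domain recognized by $\theta$. It attaches to each position a word that depends only on the type of the position. The occurrences of letters in these words are called \emph{tokens}. It also has a rule that compares two tokens, given their ranks in these words and the type of their position or positions. On every word of the domain this rule must be a linear order, and the output is the sequence of tokens in that order.

We say that $\theta$ \emph{defines} the resulting transduction. Every finer congruence then defines it too. A transduction is \emph{$\C$-definable} if some congruence of $\C$ defines it.

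These are MSO-transducers whose formulas only test types. Arbitrary congruences give the regular transductions, and aperiodic ones give the first-order transductions. Ordering the tokens from left to right gives back the notion of Section~\ref{sec:prelim}. A deterministic two-way transducer yields a $\theta$-transducer for its transition congruence. Finally, if $\theta$ realizes $g$ and $h$, then it defines their \emph{concatenation} $w\mapsto g(w)h(w)$.

\subsection{Lists with separators}
Let $p$ be an odd prime and let $\Sigma=\{a,b\}$. Put
\[
\eta(w)=(|w|_a \bmod p,\ |w|_b\bmod 2),\qquad D=\eta^{-1}(0,1).
\]
We also write $\eta$ for the associated congruence. For $i\in\{0,1\}$, an occurrence of $b$ is \emph{$i$-marked} if the prefix $u$ before it satisfies $\eta(u)\neq(i,0)$. Let $n_i(w)$ be the number of $i$-marked occurrences in $w$. The second $b$ of a word is always $i$-marked, so
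\[
K_i:=\{w\in D\mid n_i(w)=0\}=\{a^jba^{j'}\mid j\equiv i\text{ and } j+j'\equiv 0 \!\!\pmod p\}.
\]

The languages $K_0$ and $K_1$ are disjoint, so $n_0+n_1\geq1$ on $D$. We can therefore define a transduction with domain $D$ and output alphabet $\{0,1,\#\}$ by
\[
f_p(w)=\#^{-1}(\#0)^{n_0(w)}(\#1)^{n_1(w)}.
\]
Its value is a sorted list of digits, with one separator between consecutive digits. To leave out one separator, a transducer needs to know that a particular half of the list is nonempty. The next two propositions make this precise. A congruence \emph{separates} $K_0$ and $K_1$ if none of its classes meets both.

\begin{prop}\label{prop:sep1}
If $\theta$ is finer than $\eta$ and separates $K_0$ and $K_1$, then $f_p$ is the concatenation of two transductions realized by $\theta$.
\end{prop}

\begin{proof}
Fix $i\in\{0,1\}$. Put $h(u)=1$ if the class of $u$ contains a word with no $i$-marked occurrence, and $h(u)=0$ otherwise. Put $m(u,\sigma)=1$ if the letter $\sigma$ is $i$-marked after $u$, and $m(u,\sigma)=0$ otherwise. Both depend on $u$ only through $[u]$. If $h(u)=1$ and $m(u,\sigma)=0$, then $h(u\sigma)=1$. Hence
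\[
\#^{-h(u)}\,(\#i)^{m(u,\sigma)}\,\#^{h(u\sigma)}
\]
is a word. Write this word at each position. As $h(\epsilon)=1$, the total output on $w$ is $\#^{-1}(\#i)^{n_i(w)}\#^{h(w)}$. If $w\in D$ and $[w]$ does not meet $K_i$, then $h(w)=0$.

On the classes of $D$ that do not meet $K_0$, we can therefore take the two factors $\#^{-1}(\#0)^{n_0(w)}$ and $(\#1)^{n_1(w)}$. The other classes do not meet $K_1$, and there we take $(0\#)^{n_0(w)}$ and $\#^{-1}(\#1)^{n_1(w)}$. This case distinction is allowed, since the type of any position determines $[w]$.
\end{proof}

A \emph{group congruence} is a congruence whose quotient is a group.

\begin{prop}\label{prop:sep2}
Every group congruence that defines $f_p$ separates $K_0$ and $K_1$.
\end{prop}

\begin{proof}
Consider a $\theta$-transducer for $f_p$, where $\theta$ is a group congruence. Suppose that $w_0\in K_0$ and $w_1\in K_1$ have the same class $g$. The outputs $f_p(w_0)=1$ and $f_p(w_1)=0$ have no letter in common, so the markers carry no token on inputs of class $g$. Hence $w_i$ has a single token, which is the digit $1-i$ and sits on a letter of $w_i$.

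Choose a word $z$ of class $g^{-1}$, and consider the four inputs $w_izw_j$ with $i,j\in\{0,1\}$. They have class $g$, so they are in the domain. Since $zw_j$ and $w_iz$ are equivalent to $\epsilon$, the positions of the first and last factors have the same types as in the inputs $w_i$ and $w_j$. These factors thus contribute the two digits $1-i$ and $1-j$.

The tokens of the factor $z$ and their relative order do not depend on $i$ and $j$. Let $Z$ be the word that they spell. The digit of the first factor is inserted into $Z$ at a place $x_i$, which does not depend on $j$, because the types used in the comparisons do not. Likewise, the digit of the last factor is inserted at a place $y_j$, which does not depend on $i$.

In $\#f_p(w_izw_j)\#$, separators and digits alternate. So $\#\#$ occurs exactly twice in $\#Z\#$, and $x_i$ and $y_j$ are the middles of these two occurrences. This holds for all four choices of $i,j$, which forces $x_0=x_1$ and $y_0=y_1$. We can thus choose $i$ and $j$ so that the earlier place receives the digit $1$ and the later place receives the digit $0$. The resulting list is not sorted, a contradiction.
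\end{proof}

\subsection{Infinitely many minimal congruences}
For a prime $q$, let $G_{p,q}=(\mathbb Z/q\mathbb Z)^p\rtimes\mathbb Z/p\mathbb Z$, where the second factor acts by cyclic shifts. Its derived subgroup is an abelian $q$-group. Map $a$ to the shift by one place and $b$ to a basis vector. Then $K_0$ and $K_1$ are mapped to two distinct basis vectors.

Let $\theta_{p,q}$ be the intersection of $\eta$ with the congruence of this morphism. By Proposition~\ref{prop:sep1}, $f_p$ is the concatenation of two transductions realized by $\theta_{p,q}$, and transducers for them can be computed.

A congruence defining a transduction is \emph{minimal} if no strictly coarser congruence defines it.

\begin{thm}\label{thm:infinite}
The transduction $f_p$ has infinitely many minimal congruences.
\end{thm}

\begin{proof}
For each prime $q$, choose a minimal congruence $\kappa_q$ coarser than $\theta_{p,q}$. Its quotient is a group whose derived subgroup is a $q$-group. If $\kappa_q=\kappa_{q'}$ with $q\neq q'$, this group is therefore abelian. Then $\kappa_q$ identifies $ba^p\in K_0$ with $aba^{p-1}\in K_1$, contrary to Proposition~\ref{prop:sep2}.
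\end{proof}

\subsection{Undecidability}
List the odd primes as $p_1<q_1<p_2<q_2<\cdots$. Let $M_1,M_2,\dots$ be a standard enumeration of Turing machines, started on the empty tape. A \emph{$p$-element} of a group is an element whose order is a power of $p$. Let $\V$ be the class of finite groups $G$ such that:
\begin{enumerate}
\item[(i)] the derived subgroup $G'$ is abelian, and the prime factors of its order are among the $q_s$;
\item[(ii)] whenever $M_e$ does not halt within $s$ steps, every $p_e$-element of $G$ commutes with every $q_s$-element of $G'$.
\end{enumerate}

Both conditions pass to subgroups and to finite products. They pass to quotients because a surjective morphism maps derived subgroup onto derived subgroup, and because elements of prime power order lift to elements whose order is a power of the same prime. So $\V$ is a variety, and it contains all finite abelian groups. Only indices $e,s\leq|G|$ matter in (ii), so membership in $\V$ is decidable in polynomial time from the multiplication table. By Corollary~\ref{cor:same}, $\V$-rationality is in \textsc{ExpTime}.

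\begin{thm}\label{thm:undec}
If $M_e$ halts, then $f_{p_e}$ is the concatenation of two $\V$-rational transductions. If $M_e$ does not halt, then $f_{p_e}$ is not $\V$-definable. Hence $\V$-definability of regular transductions is undecidable, even for concatenations of two rational transductions.
\end{thm}

\begin{proof}
Write $p=p_e$. If $M_e$ halts within $s$ steps, then $G_{p,q_s}$ satisfies (i) and (ii), since $p_e$ and $q_s$ are the only primes dividing its order. So $\theta_{p,q_s}\in\V$, and Proposition~\ref{prop:sep1} applies.

Suppose that $M_e$ does not halt, and let $\varphi:\Sigma^*\to G$ be a morphism with $G\in\V$. Write $\varphi(a)=xy$, where $x$ and $y$ are powers of $\varphi(a)$, $x$ is a $p$-element, and $y$ has order prime to $p$. As $y$ is a power of $y^p$, we have $y=\varphi(a)^j$ for some positive multiple $j$ of $p$.

By (i) and (ii), $x$ commutes with all of $G'$. Write $\varphi(b)^{-1}x\varphi(b)=xc$ with $c\in G'$. The elements $x$ and $xc$ are commuting $p$-elements, so $c$ is a $p$-element. By (i), $c=1$. Thus $x$ commutes with $\varphi(b)$, and
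\[
\varphi(a)\varphi(b)\varphi(a)^{-1}=y\,\varphi(b)\,y^{-1}.
\]
Let $m>j$ be a multiple of $p|G|$. Then $aba^{m-1}\in K_1$ and $a^jba^{m-j}\in K_0$ have the same image under $\varphi$. So no congruence of $\V$ separates $K_0$ and $K_1$. By Proposition~\ref{prop:sep2}, none defines $f_p$.
\end{proof}

The theorem does not depend on the details of our definition. It applies to any notion of $\V$-transduction that includes the concatenations of two $\V$-rational transductions and implies $\V$-definability.

\section*{Conclusion}
For every congruence class, deciding whether a transducer computes a $\C$-rational transduction costs no more, up to polynomial space, than deciding whether an automaton recognizes a $\C$-language. With two passes over the input, even decidability can be lost.

Our undecidability result concerns a variety built for the purpose. It does not settle the definability of regular transductions for particular classes such as $\mathbf{DA}$ or $\mathbf J$. Propositions~\ref{prop:sep1} and~\ref{prop:sep2} suggest that a general positive result for regular transductions would need a hypothesis on separation, and not only on membership. On the rational side, Theorem~\ref{thm:upol} does not apply to $\mathbf J$, and we do not know whether \BS-definability of bimachines is decidable in polynomial time.

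\end{document}
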